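\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{$F$-pure thresholds of homogeneous polynomials by counting degrees}
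\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of the theorem of Hern\'andez,
N\'u\~nez-Betancourt, Witt, and Zhang on the $F$-pure threshold of a weighted
homogeneous isolated singularity. The proof uses only monomials, the Leibniz
rule, and one sequence of integers. It needs no base $p$ expansions, regular
sequences, or Hilbert series, and it quotes no earlier result. It also relaxes
the hypotheses on the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to simplify the proof of a structure theorem for
$F$-pure thresholds. The $F$-pure threshold $\fpt(f)$ of a polynomial $f$ in
characteristic $p>0$ records how quickly the powers of $f$ enter the Frobenius
powers of the maximal ideal $\m=(x_1,\dots,x_n)$ \cite{TW,MTW}. Suppose that $f$
is homogeneous for an $\NN$-grading and that its Jacobian ideal $\Jac(f)$ is
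$\m$-primary. In characteristic zero, the log canonical threshold of such a
polynomial is
\[
\lambda=\min\left\{\frac{\deg x_1+\cdots+\deg x_n}{\deg f},\,1\right\},
\]
and one wants to know how $\fpt(f)$ can differ from this number.

Fedder studied when these hypersurfaces are $F$-pure \cite{Fedder}. For the
standard grading and large $p$, Bhatt and Singh proved that $\fpt(f)$ either
equals $\lambda$ or has a power of $p$ as its denominator \cite{BS}.
Hern\'andez, N\'u\~nez-Betancourt, Witt, and Zhang then treated all gradings
and all primes \cite[Theorem 3.5]{HNWZ}. Their theorem has four parts, which we
state in Section~\ref{discussion} and prove in Section~\ref{details}. The first
two amount to the following.

\begin{theoremA}[cf.\ Theorem~\ref{main}]
Let $f$ be as above, let $\lambda=\frac ab$ in lowest terms, and assume that
$\fpt(f)\neq\lambda$. Then the denominator of $\fpt(f)$ is $p^L$ for some
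$L\geq1$, and
\[
0<\lambda-\fpt(f)\leq\frac{n-1-\lambda}{p^L}.
\]
When $p\nmid b$ and $p>(n-2)b$, the exponent $L$ is at most the order of $p$
modulo $b$.
\end{theoremA}

The proof in \cite{HNWZ} has an algebraic half and an arithmetic half. The
algebraic half shows that the partial derivatives of $f$ are a regular sequence,
computes the Hilbert series of the quotient, and deduces a degree bound for a
colon ideal. The arithmetic half compares the base $p$ expansions of $\fpt(f)$
and $\lambda$. It relies on a section of lemmas about digits and on two quoted
results about the digits of $F$-pure thresholds, and each part of the theorem
needs its own analysis. We know of no other proof of the full statement.
M\"uller extends the lemmas of \cite{BS} to arbitrary weights, again through
Hilbert series, and recovers the Calabi--Yau case \cite[Section 3]{Muller}.
Hern\'andez and Teixeira treat two variables using syzygy gap fractals
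\cite{HT}. Svoray's recent lower bound for semi-quasi-homogeneous singularities
builds on the estimates of \cite{HNWZ,Muller}; see \cite{Svoray}.

We simplify both halves. On the algebraic side, we never compute the top degree
of the quotient by $\Jac(f)$. It is enough that this degree is finite, because
its contribution disappears after taking high Frobenius powers. On the
arithmetic side, digits are replaced by the integers
\[
D_e=ap^e-b\cdot\min\{N: f^N\in\m^{[p^e]}\}.
\]
The first and fourth parts of the theorem come from an upper bound on $D_L$, and
the second and third both come from the single inequality \eqref{key}. Since
that inequality holds for every $p$, we also obtain a stronger statement.

\begin{theoremB}[cf.\ Corollary~\ref{smallprimes}]
In Theorem A, the condition $p>(n-2)b$ may be replaced by
$p>\frac{(n-2)b}{a}-1$.
\end{theoremB}

Several of our ingredients are borrowed. Differentiating a relation
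$f^N\in\m^{[p^e]}$, and playing the resulting estimate against the preceding
value of $e$, are ideas of Bhatt and Singh \cite[Lemmas 3.3 and 3.4]{BS}. The
estimate in Proposition~\ref{count} is theirs for the standard grading, and is
contained in \cite[Proposition 5.6]{HNWZ} in general; only its proof is
different here. Absorbing a constant into high Frobenius powers is a familiar
device from tight closure theory, and the behavior of socle degrees under
Frobenius powers is studied in \cite{KV}. The facts in Section~\ref{basics} are
well known, and we prove them so that the whole argument is on the page.

\subsection*{Notation}
We fix a field $\LL$ of characteristic $p>0$ and grade
$R=\LL[x_1,\dots,x_n]$ by $\deg x_i=w_i\in\NN$. We put $\x=x_1\cdots x_n$ and
$w=\deg\x$. The letters $q$ and $Q$ stand for powers of $p$, and
$\m^{[q]}=(x_1^q,\dots,x_n^q)$. A \emph{term} is a nonzero scalar multiple of a
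monomial.

\section{Basics of Frobenius powers}\label{basics}

A polynomial lies in $\m^{[q]}$ exactly when all of its terms do, and $Q$-th
powers are computed term by term. Hence
\begin{equation}\label{frob}
g\in\m^{[q]}\iff g^Q\in\m^{[qQ]}.
\end{equation}

\begin{lemma}\label{socle}
Let $g\in R\setminus\m^{[q]}$.
\begin{enumerate}
\item There is a term $u$ with $ug\equiv\x^{q-1}\bmod\m^{[q]}$. If $g$ is
homogeneous, then $\deg u+\deg g=(q-1)w$.
\item If $h\notin\m^{[Q]}$, then $g^Qh\notin\m^{[qQ]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the terms of $g$ outside $\m^{[q]}$, let $v$ be minimal under
divisibility, and put $u=\x^{q-1}/v$. No other term $v'$ of $g$ divides $v$, so
some exponent of $v'$ exceeds that of $v$, and $uv'\in\m^{[q]}$. This gives
(1). For (2), note that $u^Qg^Qh\equiv\x^{qQ-Q}h\not\equiv0\bmod\m^{[qQ]}$.
\end{proof}

\begin{definition}
Given $0\neq f\in\m$ and $e\geq0$, let
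$\mu_e=\min\{N:f^N\in\m^{[p^e]}\}$. Then $\mu_0=1$, and \eqref{frob} shows that
\begin{equation}\label{step}
p(\mu_{e-1}-1)<\mu_e\leq p\mu_{e-1}\qquad\text{for }e\geq1.
\end{equation}
The \emph{$F$-pure threshold} $\fpt(f)$ is the limit of the non-increasing
sequence $\mu_e/p^e$. We call $e\geq1$ a \emph{drop} if $\mu_e<p\mu_{e-1}$. By
\eqref{step}, this happens if and only if $p\nmid\mu_e$.
\end{definition}

The lower bound in the next lemma goes back to \cite{BMS,Hernandez}.

\begin{lemma}\label{sandwich}
If $f\neq0$ is homogeneous of degree $d>0$, then for every $e\geq1$,
\[
\frac{\mu_e-1}{p^e-1}\leq\fpt(f)\leq\min\left\{\frac wd,\,1\right\}.
\]
In particular $\fpt(f)>0$, since $\mu_e\geq2$ for large $e$.
\end{lemma}

\begin{proof}
Put $q=p^e$ and $g=f^{\mu_e-1}\notin\m^{[q]}$. Lemma~\ref{socle}(2) and
induction on $j$ give $g^{1+q+\cdots+q^{j-1}}\notin\m^{[q^j]}$, that is,
$\mu_{je}>(\mu_e-1)(q^j-1)/(q-1)$. Dividing by $q^j$ and letting $j\to\infty$
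gives the lower bound. Lemma~\ref{socle}(1) gives $d(\mu_e-1)\leq(q-1)w$ for
every $e$, so $\fpt(f)\leq w/d$. Finally, $\fpt(f)\leq\mu_0=1$.
\end{proof}

\section{The possible thresholds: A discussion}\label{discussion}

\begin{setup}\label{setup}
Let $f\in R$ be homogeneous of degree $d>0$. Put $f_i=\partial f/\partial x_i$
and $\Jac(f)=(f_1,\dots,f_n)$, and assume that $\sqrt{\Jac(f)}=\m$. Let
$\lambda=\min\{w/d,1\}=a/b$, where $a$ and $b$ are coprime positive integers.
For $e\geq0$, define the integer $r_e$ by
\[
r_e\equiv ap^e\bmod b,\qquad 1\leq r_e\leq b.
\]
If $p\nmid b$, then $\ord(p,b)$ is the least $s\geq1$ with
$p^s\equiv1\bmod b$; note that $r_s=a$ for this $s$.
\end{setup}

\begin{theorem}[{\cite[Theorem 3.5]{HNWZ}}]\label{main}
Under Setup~\ref{setup}, assume that $\fpt(f)\neq\lambda$. There are integers
$L\geq1$ and $E\geq0$ with the following properties.
\begin{enumerate}
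\item One has
\[
\fpt(f)=\lambda-\frac{r_L+bE}{bp^L}
\qquad\text{and}\qquad
E\leq n-1-\left\lceil\frac{r_L+a}{b}\right\rceil.
\]
\item If $p>(n-2)b$ and $p\nmid b$, then $L\leq\ord(p,b)$.
\item If $p>(n-2)b$ and $p>b$, then $r_e>a$ for $1\leq e\leq L-1$.
\item If $p>(n-1)b$, then no other pair of integers $L\geq1$, $E\geq0$
satisfies (1).
\end{enumerate}
\end{theorem}

The proof is in Subsection~\ref{proofs}. We first comment on the statement.

\begin{remark}[Truncations]
The sum $\langle\lambda\rangle_L$ of the first $L$ terms of the non-terminating
base $p$ expansion of $\lambda$ is the largest multiple of $p^{-L}$ strictly
below $\lambda$, which is $\lambda-r_L/(bp^L)$. So the formula in (1) also reads
$\fpt(f)=\langle\lambda\rangle_L-E/p^L$, the second form given in \cite{HNWZ}.
\end{remark}

\begin{remark}[The choice of pair]
For the pair that we construct, $p^L$ is the denominator of $\fpt(f)$ in lowest
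terms. The proof in \cite{HNWZ} constructs the same pair, and there, as here,
parts (2) and (3) refer to it. Example~\ref{choice} shows that the choice
matters.
\end{remark}

Our proof gives the following refinement with no further work.

\begin{corollary}\label{smallprimes}
For this pair $(L,E)$, the conclusion of (2) holds if $p\nmid b$ and
$p>\frac{(n-2)b}{a}-1$, the conclusion of (3) holds if $p>(n-2)b-a$, and the
conclusion of (4) holds if $p>(n-1)b-a$.
\end{corollary}

\section{The possible thresholds: Examples}

These examples illustrate the statements above and are not used in the proofs.

\begin{example}[Sharpness of Corollary~\ref{smallprimes}]
Take $p=2$ and the standard grading. For both polynomials below, $a=b=1$, so
part (1) says that $\fpt(f)=1-(E+1)/2^L$ with $E\leq n-3$.

If $f=x_1^5+\cdots+x_5^5$, then $f\in\m^{[4]}$, so $0<\fpt(f)\leq\frac14$. This
forces $(L,E)=(2,2)$, and the conclusions of (2) and (3) both fail. Here
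$p=\frac{(n-2)b}{a}-1=(n-2)b-a$.

If $f=x_1^3+\cdots+x_4^3$, then $f\in\m^{[2]}$, so $0<\fpt(f)\leq\frac12$. This
forces $\fpt(f)=\frac12$, and both $(1,0)$ and $(2,1)$ satisfy (1). Here
$p=(n-1)b-a$. Thus none of the three strict inequalities in
Corollary~\ref{smallprimes} can be replaced by a weak one.
\end{example}

\begin{example}[Part (2) depends on the pair]\label{choice}
Take $p=2$ and $f=x_1^{15}+x_1x_2^7$ with weights $(1,2)$, a polynomial examined
for larger primes in \cite{HNWZ}. Then $\lambda=\frac15$, $\ord(2,5)=4$, and
$\mu_4=3$. Hence $\frac2{15}\leq\fpt(f)\leq\frac3{16}$, and part (2) gives
$\fpt(f)=\frac3{16}$. The pairs $(4,0)$ and $(5,0)$ both satisfy (1), but only
the first has $L\leq\ord(2,5)$.
\end{example}

\section{The possible thresholds: Details}\label{details}

We work under Setup~\ref{setup}.

\subsection{Counting degrees at a drop}

Every variable $x_i$ occurs in $f$, for otherwise $\Jac(f)$ would lie in the
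ideal generated by the other variables. So $d-w_i\geq0$ for all $i$.

\begin{proposition}\label{count}
If $e$ is a drop, then $\mu_e\geq(p^e+1)\lambda-(n-1)$.
\end{proposition}

\begin{proof}
Put $q=p^e$ and $g=f^{\mu_e-1}\notin\m^{[q]}$. Each $\partial/\partial x_i$
kills the generators $x_j^q$, and so maps $\m^{[q]}$ into itself. Since
$p\nmid\mu_e$, differentiating $f^{\mu_e}\in\m^{[q]}$ gives $gf_i\in\m^{[q]}$.
By \eqref{frob}, for every $Q$,
\[
g^Q\notin\m^{[qQ]}\qquad\text{and}\qquad g^Qf_i^Q\in\m^{[qQ]}\ \text{ for all }i.
\]
We may therefore choose a product $h=g^Qf_1^{k_1}\cdots f_n^{k_n}$ outside
$\m^{[qQ]}$ with $\sum k_i$ as large as possible, and each $k_i$ is less than
$Q$. By maximality, $h\cdot\Jac(f)\subseteq\m^{[qQ]}$.

Lemma~\ref{socle}(1) provides a term $u$ with
$uh\equiv\x^{qQ-1}\bmod\m^{[qQ]}$, and necessarily $u\notin\Jac(f)$. Only
finitely many monomials lie outside $\Jac(f)$, so $\deg u\leq C$ for a constant
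$C$ independent of $Q$. Thus
\[
(qQ-1)w=\deg u+\deg h\leq C+Qd(\mu_e-1)+Q\sum_{i=1}^n(d-w_i).
\]
Dividing by $Q$ and letting $Q\to\infty$, we get $qw\leq d(\mu_e-1)+nd-w$.
Hence $\mu_e+n-1\geq(q+1)w/d\geq(q+1)\lambda$.
\end{proof}

\subsection{Proofs of the theorem and its corollary}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $D_e=ap^e-b\mu_e$, so that $D_e\equiv r_e\bmod b$. Since
$\fpt(f)\neq\lambda$, Lemma~\ref{sandwich} gives
$(\mu_e-1)/(p^e-1)\leq\fpt(f)<a/b$, and hence
\begin{equation}\label{lower}
D_e>a-b\qquad\text{for all }e\geq1.
\end{equation}
Next, $D_e-pD_{e-1}=b(p\mu_{e-1}-\mu_e)$. So $D_e\geq pD_{e-1}$ for all
$e\geq1$, and with Proposition~\ref{count} we obtain
\begin{equation}\label{drop}
pD_{e-1}+b\leq D_e\leq(n-1)b-a\qquad\text{whenever $e$ is a drop.}
\end{equation}

\emph{Part (1).} As $D_e/(bp^e)$ tends to $\lambda-\fpt(f)>0$, we have
$D_e\to\infty$, so \eqref{drop} leaves only finitely many drops. There is at
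least one, because $\fpt(f)<1=\mu_0$. Let $L$ be the last drop. Then
$\fpt(f)=\mu_L/p^L$, and this fraction is in lowest terms since $p\nmid\mu_L$.
The integer $D_L=bp^L(\lambda-\fpt(f))$ is positive, so it equals $r_L+bE$ for
an integer $E\geq0$. This is the formula in (1). By \eqref{drop},
$r_L+bE\leq(n-1)b-a$, which for an integer $E$ is equivalent to the bound in
(1).

\emph{Parts (2) and (3).} Suppose that $1\leq e<L$ and $r_e\leq a$. By
\eqref{lower} we have $D_e>r_e-b$, and so $D_e\geq r_e$ by the congruence.
Applying \eqref{drop} at $L$, we find that
\begin{equation}\label{key}
p^{L-e}\,r_e\leq p^{L-e}D_e\leq pD_{L-1}\leq(n-2)b-a.
\end{equation}
The left side is at least $p$. So if $p>(n-2)b$, then $r_e>a$ for all
$1\leq e<L$, which proves (3). If also $p\nmid b$, then $s=\ord(p,b)$ has
$r_s=a$, so $s\geq L$, which proves (2).

\emph{Part (4).} Let $(L',E')$ also satisfy (1). Then
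$p^{L'}\fpt(f)=(ap^{L'}-r_{L'})/b-E'$ is an integer, so $L'\geq L$. Moreover,
\begin{equation}\label{unique}
p^{L'-L}D_L=bp^{L'}(\lambda-\fpt(f))=r_{L'}+bE'\leq(n-1)b-a.
\end{equation}
The right side is less than $p$, while $D_L\geq1$. So $L'=L$, and then $E'=E$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{smallprimes}]
If $p\nmid b$ and $L>s=\ord(p,b)$, then \eqref{key} with $e=s$ gives
$pa\leq(n-2)b-a$. If the conclusion of (3) fails, then \eqref{key} gives
$p\leq(n-2)b-a$. If the conclusion of (4) fails, then \eqref{unique} gives
$p\leq(n-1)b-a$.
\end{proof}

\end{document}
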